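\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\pn}{\textit{pnw}}
\newcommand{\crit}{\textit{ecrit}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{On the Number of Prefix Normal Words and Extension-Critical Words}
\author{Claude}
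\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary word is prefix normal if each of its prefixes has at least as many $1$s as any factor of equal length. The number $\pn(n)$ of such words of length $n$ was known to be $2^{n-\Theta(\log^2 n)}$. We determine it up to a polynomial factor:
\[
\pn(n)=2^n\exp\Big(-\tfrac18\ln^2 n-\gamma\ln^{4/3}n+\tfrac18\ln n\,\ln\ln n+O(\ln n)\Big),
\]
where $\gamma=3\cdot2^{-10/3}\alpha\approx0.696$ and $-\alpha$ is the largest zero of the Airy function.

We then prove that the proportion of prefix normal words of length $n$ that cannot be extended by a $1$ is $\Theta(\log n/n)$. This settles the remaining half of a conjecture of Burcsi, Fici, Lipt\'ak, Ruskey and Sawada.
\end{abstract}

\begin{keyword}
prefix normal words, extension-critical words, enumeration, random walks, Airy function.
\end{keyword}

\end{frontmatter}

\section{Introduction}

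A binary word is {\em prefix normal} if, for every $k$, none of its factors of length $k$ contains more $1$s than its first $k$ letters. Thus $110100$ is prefix normal, whereas $100110$ is not, because of the factor $11$. A prefix normal word $w$ is {\em extension-critical} if $w1$ is not prefix normal; an example is $101$. We write $\pn(n)$ and $\crit(n)$ for the numbers of prefix normal and of extension-critical words of length $n$.

\medskip

Fici and Lipt\'ak~\cite{FL11} introduced prefix normal words in connection with binary jumbled pattern matching. Later work deals with their generation~\cite{Gray}, with infinite words~\cite{CLR21}, and with the structure of extension-critical words~\cite{FKNP20}. Burcsi, Fici, Lipt\'ak, Ruskey and Sawada~\cite{BFLRS17} gave the bounds $2^{n-4\sqrt{n\lg n}}\le\pn(n)\le2^{n-\lg n+1}$ for large $n$ and deduced that $\liminf\crit(n)/\pn(n)=0$. They conjectured that
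\begin{equation}\label{eq:conj}
\crit(n)=\pn(n)\,\Theta(\log n/n)\qquad\text{and}\qquad\pn(n)=2^{n-\Theta(\log^2n)}.
\end{equation}
The first statement implies the second. Balister and Gerke~\cite{BG19} proved the second, with different constants in the upper and lower bounds. To our knowledge this is the best estimate so far, and the first statement has remained open. Bounds on $\pn(n)$ of this precision control $\crit(n)/\pn(n)$ only on average over $n$.

\medskip

We find the leading constant in the exponent and the next two terms (Theorem~\ref{thm:main}), and we prove the first statement of~\eqref{eq:conj} (Theorem~\ref{thm:crit}). Informally, a random word has about $n/k$ nearly independent factors of length $k$. To be prefix normal, its walk must therefore stay above a curve close to $g(k)=\sqrt{2k\ln(n/k)}$. Following this curve has probability roughly $\exp(-\frac12\int g'^2)\approx\exp(-\frac18\ln^2n)$. The Airy term is the price of keeping the fluctuations on one side of the curve, and the third term depends on where exactly the curve lies.

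Two ideas come from~\cite{BG19}: using disjoint factors to force many $1$s into each prefix, and counting by the entropy of biased letters. Airy asymptotics for Brownian motion near a curved barrier are classical~\cite{Groeneboom} and also govern time-inhomogeneous branching random walks~\cite{Mallein}. The diffusion in our lower bound is that of Ferrari and Spohn~\cite{FS05}, and the spacing of the grid in our upper bound is the one familiar from the work of Pickands~\cite{Pickands}.

\medskip

Section~\ref{sec:basics} fixes notation and collects tools. In Section~\ref{sec:weighted} we count prefix normal prefixes, each weighted by the probability that an independent word respects it. Section~\ref{sec:enum} turns this count into the estimate for $\pn(n)$, and Section~\ref{sec:crit} treats extension-critical words. Section~\ref{sec:open} lists what remains open.

\section{Basics}\label{sec:basics}

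Throughout, $n$ is sufficiently large, $L=\ln n$ and $\ell=\ln L$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Words are uniformly random unless stated otherwise, and $p_n=2^{-n}\pn(n)$.

\subsection{Words as walks}

Let $w[1,k]$ be the prefix of $w$ of length $k$. The {\em steps} of $w$ are $\varepsilon_i=2w_i-1$. We put $S_k=\varepsilon_1+\dots+\varepsilon_k$, and $S(I)=\sum_{i\in I}\varepsilon_i$ is the {\em sum} of an interval $I$.

\begin{definition}[Windows]
A {\em window} is a pair $(j,k)$ with $1\le k\le j$. It has {\em length} $k$ and occupies the positions $(j,j+k]$. Its {\em slack} is $\Phi(j,k)=S_j+S_k-S_{j+k}$, and it is {\em violated} if its slack is negative.
\end{definition}

Since $\Phi$ is symmetric, a word is prefix normal if and only if none of its windows is violated. A quantity is {\em negligible} if it is $O(e^{-L^{5/2}})$. A word is {\em regular} if $|S(I)|\le L^2\sqrt{|I|}$ for all intervals $I$.

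\subsection{Probabilistic tools}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] (Hoeffding~\cite{Hoeffding}) A sum of $m$ variables with values $\pm1$ exceeds its mean by $x\sqrt m$ with probability at most $e^{-x^2/2}$. This holds for independent variables, for samples without replacement, and for independent unions of such samples. Hence irregularity has negligible probability.

\item[(F2)] For $0<x\le\sqrt k$ we have $ce^{-Cx^2}\le\PP(S_k\ge x\sqrt k)\le Cx^{-1}e^{-x^2/2}$; see~\cite{Pinelis} for the upper bound. By Stirling's formula, for $0\le a\le k$,
\[
\PP(S_k\ge a)\ge(k+1)^{-1}\exp\big(-(a+2)^2/(2k)-(a+2)^4/k^3\big).
\]

\item[(F3)] Let $h\le k$. The probability that $S_t-S_s\ge a$ for some $0\le s\le h$ and $k\le t\le k+2h$ is at most $4\PP(S_{k+2h}\ge a)$, by L\'evy's maximal inequality applied at both ends. Also, a given interval of length $O(k)$ has a subinterval of sum at least $x\sqrt k$ with probability $O(e^{-cx^2})$.

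\item[(F4)] (Harris~\cite{Harris}) An event is {\em decreasing} if it is preserved by changing $1$s into $0$s. Decreasing events satisfy $\PP(\cA\cap\cB)\ge\PP(\cA)\PP(\cB)$.

\item[(F5)] (Koml\'os, Major and Tusn\'ady~\cite{KMT}) The walk can be coupled with a standard Brownian motion $\beta$ so that $\PP(\max_{k\le n}|S_k-\beta_k|>CL+x)\le Ce^{-cx}$. Thus, outside an event of negligible probability, $|S_{\lfloor t\rfloor}-\beta_t|\le L^3$ for all real $t\le n$.

\item[(F6)] Let $H(Q|P)$ denote relative entropy. By Jensen's inequality, for $V\ge0$ and any event $\cE$,
\[
-\ln\EE_P[e^{-V};\cE]\le\big(H(Q|P)+\EE_QV+1\big)/Q(\cE).
\]
\end{enumerate}

\subsection{Words obeying a given prefix}

\begin{definition}[Obeying]
A word $z$ {\em obeys} $y$ if, for each $k\le|y|$, no factor of $z$ of length $k$ has more $1$s than $y[1,k]$. We denote by $a_m(y)$ the probability that a random word of length $m$ obeys $y$.
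\end{definition}

\begin{lemma}\label{lem:obey}
Let $|y|=t$ and $a_m=a_m(y)$.
\begin{enumerate}
\item $a_m$ does not increase when $m$ grows or when $y$ is extended.
\item $a_ma_{m'}a_{2t}\le a_{m+m'}\le a_ma_{m'}$.
\item $a_m-a_{m+1}$ is non-increasing for $m\ge t$.
\item If $k\le t$ and $y[1,k]$ has sum less than $a$, then $a_m\le\exp(-\lfloor m/k\rfloor\PP(S_k\ge a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear. Part 4 and the upper bound in part 2 follow by considering disjoint factors. For the lower bound in part 2, apply (F4) to the two pieces and to the at most $2t$ letters around their junction. Finally, $a_m-a_{m+1}$ is the probability that a word first fails to obey $y$ at position $m+1$. If this happens at position $m+2$ and we delete the first letter, then it happens at position $m+1$. This gives part 3. \qed
\end{proof}

\section{Counting weighted prefixes}\label{sec:weighted}

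Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. Put $\gamma=3\cdot2^{-10/3}\alpha$ and
\[
F(n)=\tfrac18L^2+\gamma L^{4/3}-\tfrac18L\ell .
\]
Define $Z(n,K)=2^{-K}\sum_ya_n(y)$, where $y$ runs over the prefix normal words of length $K$.

\begin{proposition}\label{prop:Z}
If $\ell^4\le\ln(n/K)\le\ell^5$, then $\ln Z(n,K)=-F(n)+O(L)$, with an absolute implied constant.
\end{proposition}

In both halves of the proof, let $k_0=\lceil L^{40}\rceil$, $k_1=\lceil8L\rceil$ and $u=u(t)=\ln(n/t)$. For a constant $M\ge0$ let
\[
b=b(t)=\sqrt{2u+\ln u-M},\qquad\kappa=(b/2)^{1/3}.
\]
We have $b^2/8+\alpha\kappa^2/2=u/4+(\ln u)/8+\alpha(u/16)^{1/3}+O(1)$. Hence, for fixed $M$,
\begin{equation}\label{eq:I}
\cI:=\int_{k_0}^K\Big(\frac{b^2}8+\frac{\alpha\kappa^2}2\Big)\frac{dt}t=F(n)-\frac L4\ln\frac{k_0}L+O(L).
\end{equation}
The lengths between $k_0$ and $K$ will cost $\cI$, and the shorter ones will cost $\frac L4\ln(k_0/L)$.

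\subsection{The upper bound}

We bound $\EE\,a_n(y)$ for a random word $y$ of length $K$, with walk $S$.

\medskip\noindent{\em Step 1: short lengths.}
For $k_1\le k\le k_0$ let
\[
h_k=\sqrt{2Lk}-300\big(\ell\sqrt{k/L}+L^{3/2}k^{-1/2}\big).
\]
By (F2), $\PP(S_k\ge h_k)\ge L^{100}/((k+1)n)\ge2L^3k/n$. By Lemma~\ref{lem:obey}(4), $a_n(y)$ is negligible unless
\begin{equation}\label{eq:short}
S_k\ge h_k\qquad(k_1\le k\le k_0).
\end{equation}

\noindent{\em Step 2: longer lengths.}
Couple the steps after $k_0$, as in (F5), with a Brownian motion $\beta$ started at $\beta_{k_0}=S_{k_0}$, and let $X_t=\beta_t/\sqrt t$. We claim that, if the coupling succeeds and $M$ is a large enough constant, then up to a negligible term
\begin{equation}\label{eq:soft}
a_n(y)\le\exp\Big(-\int_{k_0}^K2b^2\,\one\{X_t\le b\}\,\frac{dt}t\Big).
\end{equation}
Fix $y$ and $\beta$. For $\theta\in[0,1)$ let $T_\theta$ be the set of $t\in[k_0,K]$ with $u(t)^2\in\theta+\mathbb Z$ and $X_t\le b(t)$. Couple the random word of length $n$ in the definition of $a_n$ with a Brownian motion $\beta'$. For $t\in T_\theta$ and $s\in(t/u)\mathbb Z\cap[0,K]$ consider the event
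\[
A_{s,t}=\{\beta'_{s+t}-\beta'_s\ge(b+1/L)\sqrt t\}.
\]
Since $\sqrt t/L\ge L^{19}$, this event prevents the word from obeying $y$, provided that the second coupling succeeds. We have $\PP(A_{s,t})\asymp e^{M/2}t/(nu)$, so the sum $\mu$ of all these probabilities satisfies $\mu\asymp e^{M/2}|T_\theta|K/n=o(1)$.

Fix $A=A_{s,t}$. We sum $\PP(A\cap A')$ over $A'=A_{s',t'}$ with $t'\le t$. Let $\rho$ be the correlation of the two increments.

If $\rho\le L^{-5}$, then conditioning on the first normalized increment, which we may assume to be at most $L$, gives $\PP(A\cap A')\le C\PP(A)\PP(A')$. These terms contribute $o(\PP(A))$.

If $\rho>L^{-5}$, then the two intervals overlap and $t'\ge tL^{-10}$, so there are at most $L^C$ such $A'$. Adding the two normalized increments and using $b(t')\ge b(t)$, we get $\PP(A\cap A')\le\PP(A)e^{-(1-\rho)b^2/4}$. As $u\ge\ell^4$, the terms with $\rho\le0.9$ contribute $o(\PP(A))$. For $\rho>0.9$ we have $1-\rho\ge c(|s-s'|+|t-t'|)/t$, and the points $(s',t')$ are $ct/u$ apart. So these terms contribute at most $C\PP(A)$.

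By the Cauchy--Schwarz inequality, $\PP(\bigcup A_{s,t})\ge c\mu$, with $c$ independent of $M$. This union depends only on $\beta'$ in $[0,2K]$. Its $\lfloor n/2K\rfloor$ independent translates give $a_n(y)\le\exp(-ce^{M/2}|T_\theta|)$, up to a negligible term. The average of $|T_\theta|$ over $\theta$ is $\int2u\,\one\{X_t\le b\}\,dt/t$, and~\eqref{eq:soft} follows. We now fix $M$.

\medskip\noindent{\em Step 3: an eigenvalue.}
In the time $\ln t$, the process $X$ has generator $\frac12\partial^2-\frac x2\partial$, which is self-adjoint for the standard Gaussian measure $\Gamma$. Adding the killing in~\eqref{eq:soft} and conjugating by $e^{-x^2/4}$, the negative of the generator becomes
\[
-\tfrac12\partial^2+\tfrac18x^2-\tfrac14+2b^2\one\{x\le b\}\ \ge\ -\tfrac12\partial^2+\tfrac18b^2-\tfrac14+W(z),\qquad z=x-b,
\]
where $W(z)=bz/4$ for $z>0$ and $W(z)=b^2$ for $z\le0$. Let $\chi(z)=\Ai(\kappa(z+1/b)-\alpha)$ for $z\ge0$. For $z<0$ let $\chi(z)=\chi(0)e^{\eta z}$, with $\eta=\chi'(0)/\chi(0)$. Since $\Ai$ is concave on $[-\alpha,0]$, we have $0<\eta\le b$. Then $\chi$ is positive and $C^1$, and
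\[
-\tfrac12\chi''+W\chi\ge(\alpha\kappa^2/2-1/4)\chi,
\]
with equality for $z>0$. A positive supersolution bounds the spectrum from below, so the spectrum of our operator lies above $b^2/8+\alpha\kappa^2/2-1/2$. By the usual energy estimate, the $L^2(\Gamma)$-norm of the Feynman--Kac expectation decays at least at this rate.

We ignore the killing during the first unit of logarithmic time, which loses a factor $e^{O(L)}$. The transition density from $x$ over this unit has $L^2(\Gamma)$-norm at most $Ce^{x^2/4}$. Therefore, given the first $k_0$ letters, the right side of~\eqref{eq:soft} has expectation at most
\begin{equation}\label{eq:FK}
\exp\big(-\cI+O(L)+S_{k_0}^2/(4k_0)\big).
\end{equation}

\noindent{\em Step 4: conclusion.}
Let $\theta_i=\sqrt{L/(2i)}$ for $k_1<i\le k_0$, and $\theta_i=0$ for $i\le k_1$. Summation by parts shows that~\eqref{eq:short} implies $\sum\theta_i\varepsilon_i\ge\frac L2\ln(k_0/L)-O(L)$. With $\zeta$ an independent standard Gaussian,
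\[
\EE\,e^{\sum\theta_i\varepsilon_i+S_{k_0}^2/(4k_0)}
=\EE\prod_{i\le k_0}\cosh\Big(\theta_i+\frac\zeta{\sqrt{2k_0}}\Big)
\le e^{\frac12\sum\theta_i^2}\,\EE\,e^{\sqrt L|\zeta|+\zeta^2/4}
=e^{\frac L4\ln(k_0/L)+O(L)}.
\]
So the expectation of~\eqref{eq:FK} on the event~\eqref{eq:short} is at most $\exp(-\cI-\frac L4\ln(k_0/L)+O(L))$. By~\eqref{eq:I}, this proves the upper bound. \qed

\subsection{The lower bound}

Here we take $M=0$ and put $g=b\sqrt t$, $\sigma=\sqrt t/\kappa$ and $\tau(t)=\int_{k_0}^t\sigma^{-2}$. The functions $g$ and $\sigma$ are increasing, and $\tau(K)\le L^2$.

\medskip\noindent{\em Step 1: a Brownian path.}
Let $\phi(z)$, $z>0$, be the positive multiple of $\Ai(z-\alpha)$ with $\int\phi^2=1$, and let $q=\phi'/\phi$. Let $\xi$ be the stationary reversible diffusion on $(0,\infty)$ with $d\xi=q(\xi)\,ds+dB$ and density $\phi^2$; see~\cite{FS05}. Standard properties of $\Ai$ give $\phi(z)\le C\min(z,e^{-cz^{3/2}})$ and $q(z)\ge-C(1+\sqrt z)$. Also $q>0$ on $(0,1]$ and $q<0$ on $[2,\infty)$. Integration by parts gives
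\[
\EE q(\xi)=0,\qquad\EE\,\xi q(\xi)=-\tfrac12,\qquad\EE q(\xi)^2+\EE\xi=\alpha .
\]

Let $Q$ be the law of $\beta_t=g(t)+\sigma(t)\xi_{\tau(t)}$ on $[k_0,K]$, and let $P$ be the law of Brownian motion with the same initial distribution. Under $Q$ the drift of $\beta$ is $g'+q(\xi)/\sigma+\sigma'\xi$. Here $g'=(1+O(1/u))b/(2\sqrt t)$ and $\sigma'=(1+O(1/u))/(2\kappa\sqrt t)$. Since $b/(4\kappa)=\kappa^2/2$, Girsanov's theorem yields
\[
H(Q|P)=\int_{k_0}^K\Big(\frac{b^2}8+\frac{\kappa^2}2\big(\EE q(\xi)^2+\EE\xi\big)+O(1)\Big)\frac{dt}t=\cI+O(L).
\]

Choose integer {\em grid points} $k_0=t_0<t_1<\dots<K$, including $K$, with $t_{i+1}-t_i\asymp t_iL^{-20}$. Let $\cE$ be the event that
\begin{enumerate}
\item[(a)] $0<\xi\le\ell$ on $[0,\tau(K)]$, and
\item[(b)] $\beta_{t'}-\beta_t\le g(t')-g(t)+C\ell\sqrt{t'-t}$ for all grid points $t<t'\le3t$.
\end{enumerate}
Condition (a) fails with $Q$-probability at most $e^{-c\ell^{3/2}}$. Indeed, up to this probability $\xi\le\ell/2$ at all integer times, and above level $2$ the process rises by at most the oscillation of $B$.

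Given (a), condition (b) follows once $\xi_{s+h}-\xi_s\le2\ell\sqrt h$ for the at most $L^C$ relevant pairs $(s,h)$. For $h\ge1$ this holds by (a). For $h<1$, reversibility allows us to consider $\xi_s-\xi_{s+h}$ instead. As the drift is at least $-\ell$ under (a), the bound fails with probability at most $e^{-c\ell^{3/2}}$. Hence $Q(\cE)\ge1-1/L$.

Next, cover $[k_0,K]$ by consecutive {\em cells} $J=[t,t+h]$ with integer endpoints and $ct/u\le h\le t/u$. Let $\Lambda_J=b(t)/\kappa(t)$, let $Y_J$ be the minimum of $\xi$ on $\tau(J)$, and put
\[
V=\sum_Je^{-\Lambda_JY_J}.
\]
The interval $\tau(J)$ has length $O(\Lambda_J^{-2})$. Since $q>0$ on $(0,1]$, the value $Y_J$ is at least $\min(\xi_{\tau(t)},1)$ minus the oscillation of $B$ on $\tau(J)$. Using $\phi(z)\le Cz$, we obtain $\EE_Qe^{-\Lambda_JY_J}\le C\Lambda_J^{-3}\le C/u$. There are $O(u)$ cells per unit of $\ln t$, so $\EE_QV=O(L)$. Regarding $\cE$ and $V$ as functions of $\beta$, we get from (F6), for any fixed $C$,
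\begin{equation}\label{eq:path}
\EE_P[e^{-CV};\cE]\ge e^{-\cI-O(L)}.
\end{equation}

\noindent{\em Step 2: from the path to a word.}
Under $P$, couple the increments of $\beta$ with uniform letters in $(k_0,K]$ by (F5). Then permute the letters between consecutive grid points at random, and put $k_0$ independent uniform letters in front. The resulting word $y$ is uniform. Condition on a path $\beta\in\cE$ and on the unpermuted letters. Up to a negligible probability, we may assume that these are regular and that the coupling has succeeded.

We change the law of the first $k_0$ letters. Let $\lambda=\sqrt{2L}+L^{1/4}$. Take $\varepsilon_i=1$ for $i\le k_1$, and independent steps of mean $\lambda(\sqrt i-\sqrt{i-1})$ for $k_1<i\le k_0$. This change has relative entropy
\[
\frac{\lambda^2}8\ln\frac{k_0}L+O(L)=\frac L4\ln\frac{k_0}L+O(L).
\]
We will show that under the new law, with probability at least $1-1/L$, the word $y$ is prefix normal and $a_n(y)\ge e^{-CV-1}$. Then (F6), \eqref{eq:path} and~\eqref{eq:I} give the lower bound.

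By (F1), with probability $1-o(1/L)$ every sum $S(I)$ is within $L\sqrt{|I|}$ of its mean, and
\begin{equation}\label{eq:prof1}
S_k\ge(\sqrt{2L}+\tfrac12L^{1/4})\sqrt k\qquad(k_1\le k\le k_0).
\end{equation}
Assume this. Then $S_{k_0}\ge\beta_{k_0}$, and the permutations move $S_k$ by $O(L^{-8}\sqrt k)$. Hence
\begin{equation}\label{eq:prof2}
S_k\ge\beta_k-\sqrt k/L\qquad(k_0\le k\le K).
\end{equation}
In particular, $S_k\ge\sqrt{2u(k)k}$ for $k_1\le k\le K$.

\medskip\noindent{\em Step 3: prefix normality.}
No window of length at most $k_1$ can be violated. Let $k_1<k\le j$. After position $k_0$, the mean of the walk is linear between grid points. So by (b) and the choice of the biases, the sum over $(j,j+k]$ has mean at most
\[
\min\Big\{(1+o(1))\sqrt{u(k)/2}\,\frac k{\sqrt j}+C\ell\sqrt k,\ \ L^{11}\frac k{\sqrt j}\Big\}.
\]
Thus a violation requires the sum to exceed its mean by $x\sqrt k$, where $x=0.6\sqrt{u(k)}$ if $j\le ke^{\ell^2}$, and $x=\sqrt{2u(k)}-1/L$ otherwise.

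Group the windows by the dyadic ranges of $j$ and $k$, which gives $O(L^2)$ groups. Within a group, round the endpoints inwards to multiples of a fixed integer of order $\lceil kL^{-10}\rceil$. This changes the centered sum by $O(L^{-4}\sqrt k)$ and leaves $O(L^{20}j/k)$ intervals. By (F1), the total probability of a violation is at most
\[
L^Ce^{\ell^2-\ell^4/8}+L^CK/n=o(1/L).
\]

\noindent{\em Step 4: the weight.}
We bound the probability that factors of an independent word exceed the prefixes of $y$. By~\eqref{eq:prof1}, a given factor of length at most $k_0$ does so with probability at most $n^{-1}e^{-\sqrt L}$. These probabilities add up to $o(1)$.

For $k$ in a cell $J=[t,t+h]$, inequality~\eqref{eq:prof2} gives $S_k\ge x\sqrt t$, where $x=b+Y_J/\kappa-2/L\le2b$. Consider the factors with length in $J$ that start in a given range of $h$ positions. By (F3) and (F2), one of them exceeds its prefix with probability at most
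\[
Cb^{-1}e^{-x^2/2}\le C\frac t{nu}e^{-\Lambda_JY_J}.
\]
There are $O(nu/t)$ such ranges. Now (F4) gives $a_n(y)\ge e^{-CV-1}$. This completes the proof of Proposition~\ref{prop:Z}. \qed

\section{Enumeration of prefix normal words}\label{sec:enum}

From now on $w$ is a random word of length $n+1$. Windows are contained in $[1,n]$ unless stated otherwise. Let $\cP$ be the event that $w[1,n]$ is prefix normal, so that $\PP(\cP)=p_n$. We fix the scales
\[
K_i=\lceil ne^{-i\ell^4}\rceil\ \ (i=1,2,3),\qquad r=\lceil n/L\rceil,\qquad R=\lceil nL^{-1/4}\rceil,\qquad n_0=\lceil n/20\rceil,
\]
and write $Z=Z(n,K_2)$. Clearly $p_n\le Z(n_0,K_2)$. The aim of this section is a converse inequality.

\subsection{Changing letters}

\begin{lemma}\label{lem:flip}
Let $I_1,\dots,I_s$ be disjoint intervals of length at least $n^{1/3}$. Let $\cA$ be a set of regular words satisfying $\sum_i(S(I_i)+2)/|I_i|\le\Theta$. Let $\cA'$ consist of all words obtained from a word of $\cA$ by changing one $0$ into a $1$ in each $I_i$. Then $\PP(\cA')\ge e^{-2\Theta}\PP(\cA)$. The same holds for changing $1$s into $0$s, with $-S(I_i)$ in place of $S(I_i)$.
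\end{lemma}

\begin{proof}
Suppose that $w\in\cA$ has $z_i$ zeros and $o_i$ ones in $I_i$. Then $w$ has $\prod z_i$ images, and each of them has at most $\prod(o_i+1)$ preimages. So $|\cA'|\ge\sum_{w\in\cA}\prod z_i/(o_i+1)$. By regularity,
\[
\ln\frac{z_i}{o_i+1}=-2\,\mathrm{artanh}\,\frac{S(I_i)+1}{|I_i|+1}\ge-2\,\frac{S(I_i)+2}{|I_i|},
\]
which proves the claim. \qed
\end{proof}

In our applications the intervals are consecutive, and each $S_k$ changes by $\psi(k)$ up to an error of at most $2$. Here $\psi$ is concave and piecewise linear, with $\psi(0)=0$. The slack of a window $(j,k)$ then increases by at least
\begin{equation}\label{eq:gain}
\psi(k)-k\psi'(k+)-6\ \ge\ -6 .
\end{equation}

\subsection{Good prefixes and independent blocks}

By Proposition~\ref{prop:Z}, we can fix $C_1$ such that $n^{-C_1}Z(n_0,K_2)\le Z/n$.

\begin{definition}[Good words]
A word $y$ of length at most $R$ is {\em good} if $a_{n_0}(y)\ge n^{-C_1}$.
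\end{definition}

Prefixes of good words are good. By Lemma~\ref{lem:obey} and (F2), a good word satisfies
\begin{equation}\label{eq:good}
a_m(y)\ge e^{-CLm/n}\quad(m\le n_0),\qquad S_k\ge\min(k,\ell\sqrt k)\quad(k\le\min(|y|,K_2)).
\end{equation}
Since $a_{2n_0}\le a_{n_0}^2$, a random word $y$ of any given length between $K_2$ and $R$ satisfies
\begin{equation}\label{eq:bad}
\EE[a_{2n_0}(y);\ y\text{ is prefix normal but not good}]\le Z/n .
\end{equation}

Call $t\ge K_3$ a {\em cut point} if $S_i\ge S_t(i/t)^{3/4}$ for all $i\le t$. Let $\cY$ be the set of good prefix normal words $y$ of length at most $K_2$ whose first cut point is $|y|$. No word has two prefixes in $\cY$. Moreover, every regular, good, prefix normal word of length $K_2$ has a prefix in $\cY$. Indeed, if $t$ minimizes $S_t/t^{3/4}$ on $[1,K_2]$, then $t^{-1/4}\le L^2K_2^{-1/4}$ by~\eqref{eq:good}, so $t\ge K_3$.

For $y\in\cY$, divide $(|y|,n+1]$ into {\em blocks} of length between $K_1$ and $2K_1$. Let $\cB$ be the event that $w$ has a prefix $y\in\cY$ and that every block obeys $y$. Given $y$, this has probability at least $a_n(y)$. Together with~\eqref{eq:bad}, this gives
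\begin{equation}\label{eq:BZ}
\PP(\cB)\ge Z/2 .
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $y\in\cY$. Let $\nu$ be the law of the letters after $y$, conditioned on the blocks in some fixed set obeying $y$. Below, $I$ ranges over the subintervals of $(|y|,n+1]$.
\begin{enumerate}
\item $\nu$ can be coupled with uniform letters so that, except with probability $e^{-L^2}$, all sums $S(I)$ change by at most $L^5\sqrt{K_1}$.
\item If $\ell^5\le v\le L$, then with $\nu$-probability at least $1-e^{-v}$ we have $|S(I)|\le v\sqrt{\max(|I|,K_3)}$ for all $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks are independent under $\nu$. By~\eqref{eq:good}, each is conditioned on an event that fails with probability at most $\delta=CLK_1/n$. So $\nu$ has density at most $n^C$, and irregularity still has negligible probability. Couple block by block. The number of blocks that differ is dominated by a binomial variable of mean $O(L)$, so it is at most $L^2$ except with probability $e^{-2L^2}$. Part 1 follows from regularity.

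If $|I|\le K_1L^{10}$, then $\nu$ has density at most $2$ on the blocks meeting $I$. For longer $I$ we use part 1. In both cases
\[
\nu\big(|S(I)|>x\sqrt{|I|}\big)\le4e^{-(x-1)^2/2}+e^{-L^2}\qquad(x\ge1).
\]
Round the endpoints inwards to multiples of $\lceil K_3L^{-5}\rceil$. This leaves at most $e^{7\ell^4}$ intervals, and by regularity it changes the sums by at most $\sqrt{K_3}$. A union bound with $x=v-1$ gives part 2. \qed
\end{proof}

\subsection{Asymptotics of the number of prefix normal words}

\begin{lemma}\label{lem:glue}
$\PP(\cB)\le e^{\ell^{15}}p_n$.
\end{lemma}

\begin{proof}
Fix the prefix $y\in\cY$ and let $t=|y|$. We first show that, given $\cB$, with probability $1-o(1)$ no window of length at most $t$ is violated. Only windows that cross the end of $y$ or a block boundary need to be considered, and by (F4) we may treat the letters after $y$ as uniform. By~\eqref{eq:good}, the block boundaries cause a violation with probability at most $(n/K_1)(1-a_{2t}(y))=o(1)$.

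Now let $j<t<j+k$. Then $t-j\le\min(k,t/2)$. Since $t$ is a cut point,
\[
S_t-S_j\le S_t\,\frac{t-j}t\le2^{-1/4}S_t(k/t)^{3/4}\le\tfrac67S_k .
\]
If $k\le\ell^2$, then $S_k=k$ by~\eqref{eq:good}, and the window is not violated. Otherwise a violation forces $S_{t+i}-S_t\ge\ell\sqrt i/7$ for some $1\le i\le t$. By (F3), this has probability $O(Le^{-c\ell^2})=o(1)$.

Let $v=\ell^5$. We have shown that a set of probability at least $\PP(\cB)/2$ consists of regular words which have no violated window of length at most $t$ and satisfy Lemma~\ref{lem:blocks}(2). In such a word, $\Phi(j,k)\ge S_t-2v\sqrt k$ for $k>t$. Put $m_0=\max(t,(S_t/2v)^2)\le L^4K_2$. Fix a power of two of order $K_3L^{-5}$, and round $m_0$ down to a multiple $m$ of it. Using regularity, we get
\[
\Phi(j,k)\ge0\ \ (k\le m),\qquad\Phi(j,k)\ge-2v\sqrt k\ \ (k>m),\qquad S_k\le4v\sqrt k\ \ (k\ge m).
\]
There are at most $e^{4\ell^4}$ values of $m$. Let $\cA$ be the set of our words with the most frequent value.

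Let $d$ be the power of two in $(\sqrt m/8v,\sqrt m/4v]$. Tile $(0,m]$ by intervals of length $d$, and $(4^{i-1}m,4^im]$ by intervals of length $2^id$, for $i\ge1$. Apply Lemma~\ref{lem:flip} to the tiles contained in $[1,n]$. There are $O(\ell^4)$ relevant values of $i$, so summation by parts shows that we can take $\Theta=O(v^2\ell^4)=O(\ell^{14})$.

The function $\psi$ increases by $2$ on each tile. For $4^{i-1}m\le k<4^im$,
\[
\psi(k)-k\psi'(k+)\ge4^{i-1}m\cdot\frac2{2^id}\ge2v\sqrt k .
\]
By~\eqref{eq:gain}, every window of every word in $\cA'$ has slack at least $-6$.

Finally, change the first three $0$s of such a word into $1$s. For each $k$, either the prefix of length $k$ now consists of $1$s, or all slacks $\Phi(j,k)$ have increased by $6$. So the new word lies in $\cP$. By regularity the three positions are at most $L^5$, so this map is at most $L^{15}$-to-one. Altogether, $p_n\ge e^{-O(\ell^{14})}\PP(\cB)$. \qed
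\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
Let $\gamma=3\cdot2^{-10/3}\alpha$, where $-\alpha$ is the largest zero of the Airy function. Then
\[
\pn(n)=2^n\exp\Big(-\tfrac18\ln^2 n-\gamma\ln^{4/3}n+\tfrac18\ln n\,\ln\ln n+O(\ln n)\Big).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:BZ} and Lemma~\ref{lem:glue}, $\frac12e^{-\ell^{15}}Z(n,K_2)\le p_n\le Z(n_0,K_2)$. Apply Proposition~\ref{prop:Z} to both sides, noting that $F(n_0)=F(n)+O(L)$. \qed
\end{proof}

\section{Enumeration of extension-critical words}\label{sec:crit}

Let $\cC$ be the event that $w[1,n]$ is prefix normal but $w$ is not. Then $\PP(\cC)=2^{-n-1}\crit(n)$, and we want to show that $\PP(\cC)\asymp p_n/r$. For the upper bound we move letters from the middle of $w$ to its end. This shifts the first violation to any of $r$ positions, but the new word is only approximately prefix normal. We therefore begin by counting such words.

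\subsection{Approximately prefix normal words}

Put $\omega=\ell^{16}$. Let $\Omega=\Omega(w)$ be the least number $\Omega\ge1$ such that
\[
|S(I)|\le\Omega\sqrt{\max(|I|,r)}\qquad\text{for all intervals }I\subseteq(r,n+1].
\]

\begin{definition}[Safe and typical words]
A word of length $R$ is {\em safe} if it is good and $S_k\ge\ell^{1/4}\sqrt k$ for $r<k\le R$. The word $w$ is {\em typical} if it is regular, $\Omega\le\omega$, and $w[1,R]$ is safe. We denote this event by $\cT$.
\end{definition}

Let $U$ be the set of positions within distance $3r$ of one of $n/5$, $n/2$, $9n/10$ and $n$. Let $\cG$ be the event that no window of length at most $R$ disjoint from $U$ is violated. Let $\cH$ be the event that $\Phi(j,k)\ge-9\Omega\sqrt r$ for all windows with $k>R$.

\begin{lemma}\label{lem:typ}
$\PP(\cG\setminus\cT)\le L^{-10}p_n$.
\end{lemma}

\begin{proof}
On $\cG$, the prefix $w[1,R]$ is prefix normal and the factor in $(0.6n,0.8n]$ obeys it. By~\eqref{eq:bad}, we may assume that $w[1,R]$ is good, at a cost of $Z/n\le2e^{\ell^{15}}p_n/n$. We may also assume that $w$ is regular.

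Then $w$ has a prefix $y\in\cY$, and all blocks disjoint from $U$ obey $y$. The other blocks have total length $O(r)$. By~\eqref{eq:good} and Lemma~\ref{lem:glue}, the event just described thus has probability at most $C\PP(\cB)\le Ce^{\ell^{15}}p_n$. Condition on it and on $y$.

By Lemma~\ref{lem:blocks}(2), $\Omega>\omega$ has conditional probability at most $e^{-\omega}$. Next, reveal the blocks meeting $[1,R]$, and suppose that $S_k<\ell^{1/4}\sqrt k$ for some $k\in(r,R]$. Choose $cL^{1/4}$ windows of length $k$ in $(0.6n,0.8n]$, no two of which meet the same block. They are independent. By Lemma~\ref{lem:blocks}(1) and (F2), each is violated with probability at least $ce^{-C\sqrt\ell}$. So $\cG$ has conditional probability at most $e^{-L^{1/5}}$. The lemma follows. \qed
\end{proof}

Let $d=\lceil\sqrt n\,L^{1/10}\rceil$, and choose $m\sim n/20$ so that $2d$ divides $m-R$. Put $\Delta_1=R/(2d)$ and $\Delta_2=m/(2d)$. Note that
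\begin{equation}\label{eq:scales}
\omega\sqrt r=o(\Delta_1),\qquad\Delta_1=o(\Delta_2),\qquad\omega\sqrt R=o(\Delta_2).
\end{equation}

\begin{lemma}\label{lem:down}
Let $\cA\subseteq\cT$ be a set of words whose slacks are at least $0$ for $k\le R$, at least $-\Delta_1$ for $R<k\le m$, and at least $-\Delta_2$ for $k>m$. Then there is $\cA'\subseteq\cP$ with $\PP(\cA')\ge\PP(\cA)/2$ such that every word of $\cA'$ has the same first $R$ letters as some word of $\cA$, has $\Omega\le2\omega$, and has slack at least $\Delta_1/2$ for $k>R$.
\end{lemma}

\begin{proof}
Tile $(R,m]$ by intervals of length $2d$, and the positions after $m$ by intervals of length $d$. Change one $1$ into a $0$ in each complete tile. Lemma~\ref{lem:flip} applies with $\Theta=O(n/d^2+\omega\sqrt n/d)=o(1)$, and $\Omega$ increases by at most $1$. For $k\le R$ the prefix is unchanged, so no slack decreases. The quantity $\psi(k)-k\psi'(k+)$ equals $R/d$ for $R<k<m$ and $(R+m)/d$ for $k\ge m$. Now use~\eqref{eq:gain}. \qed
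\end{proof}

\begin{lemma}\label{lem:approx}
$\PP(\cG\cap\cH)\le Cp_n$ and $\EE[\Omega^2;\cG\cap\cH]\le C\omega^2p_n$.
\end{lemma}

\begin{proof}
Let $U^+$ be the set of positions within distance $R$ of $U$; they all lie after $m$. Let $\Phi^\circ$ be the slack computed with the steps in $U^+$ replaced by $0$. On $\cT$ we have $|\Phi-\Phi^\circ|\le C\omega\sqrt R\le\Delta_2/3$. Let $\cH'$ be the event that $w[1,R]$ is safe, that $\Phi\ge-\Delta_1$ for $R<k\le m$, and that $\Phi^\circ\ge-2\Delta_2/3$ for $k>m$. By~\eqref{eq:scales}, $\cH\cap\cT\subseteq\cH'$.

Let $\cD$ be the event that no window of length at most $R$ meeting $U$ is violated. Fix the letters outside $U^+$, with $w[1,R]$ safe. Then both $\cD$ and $\cG\cap\cH'$ are decreasing in the remaining letters. The windows of length at most $r$ that meet $U$ lie in four intervals of length at most $9r$. By~\eqref{eq:good}, with probability at least $c$ none of them is violated. The lengths in $(r,R]$ form $O(\ell)$ dyadic ranges, so by (F3) they cause a violation with probability $O(\ell e^{-c\sqrt\ell})=o(1)$. Thus $\cD$ has conditional probability at least $c$.

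By (F4) and Lemma~\ref{lem:typ}, the set $\cA=\cG\cap\cH'\cap\cD\cap\cT$ satisfies
\[
\PP(\cA)\ge c\,\PP(\cG\cap\cH\cap\cT)-L^{-10}p_n .
\]
Lemma~\ref{lem:down} gives $\PP(\cA)\le2p_n$, and the first claim follows from Lemma~\ref{lem:typ}. For the second claim, note that $\Omega\le\omega$ on $\cT$, that $\Omega\le L^2$ for regular words, and that $\Omega\le n$ always. \qed
\end{proof}

\subsection{Upper bound on the number of extension-critical words}

\begin{lemma}\label{lem:level}
If $\cA$ is a decreasing set of words of length $N$, then $\PP(\cA,\ S_N=s)\le\frac2N\,\EE[|S_N|;\cA]$ for all $s$.
\end{lemma}

\begin{proof}
Since $\PP(\cA\mid S_N=s)$ is non-increasing in $s$, it suffices to show that $\EE[|S_N|;S_N\le s]\ge\frac N2\PP(S_N=s)$. For $s\le0$ of the same parity as $N$, the left side equals $\frac{N-s}2\PP(S_N=s)$. The case $s>0$ follows by comparison with the mode. \qed
\end{proof}

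\begin{proposition}\label{prop:upper}
$\PP(\cC)\le Cp_n/r$.
\end{proposition}

\begin{proof}
A word in $\cC$ has a violated window ending at $n+1$. Let $\cC_1$ be the set of words in $\cC$ having such a window of length at most $0.3n$, and let $\cC_2=\cC\setminus\cC_1$.

For $0\le a<r$ we define two permutations of the positions. The map $T_a$ moves the $a$ letters after position $\lfloor n/2\rfloor$ to the end of the word. The map $T'_a$ moves the $a$ letters after $\lfloor n/5\rfloor$ and the $a$ letters after $\lfloor9n/10\rfloor$ to the end.

Both maps send $\cP$ into $\cG\cap\cH$. To see this, let $w'$ be the image of $w\in\cP$, and mark its quantities by primes. The first $R$ letters are unchanged, and every factor of $w'$ disjoint from $U$ is a factor of $w[1,n]$. So $w'\in\cG$. Further, the first $i$ letters of $w$ are the first $i-e$ letters of $w'$ together with the first $e$ moved letters, for some $e\le2r$. Hence $|S_i-S'_i|\le3\Omega'\sqrt r$, and $w'\in\cH$.

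\medskip\noindent{\em First case.}
Let $w\in\cC_1$. In $T_aw$, the part after position $\lfloor n/2\rfloor$ first fails to obey the prefix of length $\lfloor0.3n\rfloor$ at position $n+1-a$. So the sets $T_a\cC_1$ are disjoint, and Lemma~\ref{lem:approx} gives $r\PP(\cC_1)\le Cp_n$.

\medskip\noindent{\em Second case.}
Let $s_0=n+1-2r$. For $s_0\le s\le n+1$ put
\[
M_s=\min\{\Phi(j,k):\ j+k=s,\ 0\le j-k\le n/2\}.
\]
All pairs occurring here satisfy $0.24n\le k\le j\le0.76n$. Let $\cA$ be the event that $\cP$ holds and $M_{n+1}<M_s$ for $s_0\le s\le n$. Slacks are even and $\Phi(j,k)\ge\Phi(j-1,k)-2$, so $\cC_2\subseteq\cA\cap\{M_{n+1}=-2\}$.

Let $J=(0.8n,0.85n]$, and fix the letters outside $J$. Each $M_s+S(J)$ is then determined. Hence $\cA$ is decreasing in the letters of $J$, and the condition $M_{n+1}=-2$ prescribes $S(J)$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:C2}
\PP(\cC_2)\le\frac Cn\,\EE[|S(J)|;\cA].
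\end{equation}

Now let $w\in\cA$ and $w'=T'_aw$. For the pairs $(j,k)$ above with $j+k\le n+1-2a$, the difference $\Phi'(j,k)-\Phi(j+a,k+a)$ is constant. So $M'_s-M_{s+2a}$ is constant for $s_0\le s\le n+1-2a$. Consequently, the integer sequence $(M'_s)_{s\ge s_0}$ reaches a strict new minimum at $s=n+1-2a$.

This sequence stays within $C\Omega'\sqrt r$ of its first term, so it has at most $C\Omega'\sqrt r$ strict new minima. Therefore $w'$ belongs to at most $C\Omega'\sqrt r$ of the sets $T'_a\cA$. Also $|S(J)|\le\Omega'\sqrt n$. Summing over $a$ and using Lemma~\ref{lem:approx}, we get
\[
r\,\EE[|S(J)|;\cA]\le C\sqrt{rn}\;\EE[\Omega^2;\cG\cap\cH]\le C\sqrt{rn}\,\omega^2p_n .
\]
With~\eqref{eq:C2}, this gives $\PP(\cC_2)\le C\omega^2p_n/\sqrt{rn}=o(p_n/r)$. \qed
\end{proof}

\subsection{Lower bound on the number of extension-critical words}

\begin{proposition}\label{prop:lower}
$\PP(\cC)\ge cp_n/r$.
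\end{proposition}

\begin{proof}
For a fixed integer $A$ we have $F(An)-F(n)=\frac14L\ln A+o(L)$. By Proposition~\ref{prop:Z} and Theorem~\ref{thm:main}, we can fix $A$ such that $Z(An,K_2)\le n^{-2}p_n$. Write $x=w[1,r]$. By Markov's inequality and Lemma~\ref{lem:typ}, at least half of the words in $\cP$ are typical and satisfy $a_{An}(x)\le1/n$.

For these words, Lemma~\ref{lem:obey}(2) gives $a_{Dr}(x)^{2\lceil An/Dr\rceil}\le1/n$ for any fixed integer $D\ge2$. Hence $a_{Dr}(x)\le e^{-D/(3A)}$. On the other hand, $a_{2r}(x)\ge c$ by~\eqref{eq:good}. Taking $D$ large and using Lemma~\ref{lem:obey}(3), we find an absolute constant $c_1>0$ with
\begin{equation}\label{eq:rate}
a_{2r}(x)-a_{2r+1}(x)\ge c_1/r .
\end{equation}

Let $n'=n+1-r$ and $v=\ell^{1/4}/2$. We define three events.

The event $\cF$ says that $w[1,R]$ is safe, \eqref{eq:rate} holds, $w[1,n']$ is prefix normal, and $S_j+S_k-S_{n'}\ge\omega\sqrt r$ for all windows with $k>R$ and $n'<j+k\le n$. It depends only on $w[1,n']$. Applying Lemma~\ref{lem:down} to the words above and using~\eqref{eq:scales}, we get $\PP(\cF)\ge p_n/4$.

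The event $\cD$ says that $S_{n'}-S_j\le v\sqrt{\max(n'-j,r)}$ for $n'-R\le j\le n'$. By (F3), $\PP(\cD)=1-o(1)$.

The event $\cE$ concerns the suffix $z$ of $w$ of length $2r+1$. It says that $z$ first fails to obey $x$ at its last letter, and that every factor of the last $r$ letters has sum at most $v\sqrt r$. Given $x$ satisfying~\eqref{eq:rate}, the first condition has probability at least $c_1/r$. Consider the words $z$ that satisfy the first condition but not the second. Moving their first $a$ letters to the end, for $0\le a<r$, produces $r$ disjoint sets, because the first failure moves to position $2r+1-a$. All words in these sets have a factor of sum greater than $v\sqrt r$. By (F3), each set thus has probability $o(1/r)$. So $\PP(\cE\mid x)\ge c_1/(2r)$.

We claim that $\cF\cap\cD\cap\cE\subseteq\cC$. The whole word is not prefix normal, so it remains to check the windows ending in $(n',n]$. Those with $k\le r$ lie in $z$ and are not violated, by $\cE$. Those with $r<k\le R$ have sum at most $v\sqrt k+v\sqrt r\le S_k$. Those with $k>R$ have slack at least $(\omega-v)\sqrt r$. This proves the claim.

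Finally, fix the first $\lceil n/2\rceil$ and the last $r$ letters of $w$. These decide whether a factor ending at the last letter fails to obey $x$. So all three events are decreasing in the remaining letters. Apply (F4) and average, first over the last $r$ letters and then over the first half. This gives $\PP(\cC)\ge\PP(\cF)\PP(\cD)\,c_1/(2r)$. \qed
\end{proof}

\begin{theorem}\label{thm:crit}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,\frac{\ln n}n\le\frac{\crit(n)}{\pn(n)}\le C\,\frac{\ln n}n .
\]
\end{theorem}

\begin{proof}
We have $\crit(n)/\pn(n)=2\PP(\cC)/p_n$ and $r\sim n/\ln n$. Apply Propositions~\ref{prop:upper} and~\ref{prop:lower}. \qed
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

We determined the number of prefix normal words up to a factor $n^{O(1)}$, and the proportion of extension-critical words up to a constant factor. In particular, both statements in~\eqref{eq:conj} hold, and $\pn(n+1)/\pn(n)=2-\Theta(\log n/n)$.

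We have not obtained an asymptotic formula for $\pn(n)$. The next step would be to decide whether the error term in Theorem~\ref{thm:main} has the form $(\gamma'+o(1))\ln n$ for some constant $\gamma'$.

We also do not know whether $n\,\crit(n)/(\pn(n)\ln n)$ converges. Since $p_{n+1}/p_n=1-\crit(n)/(2\pn(n))$, Theorem~\ref{thm:main} shows that the only possible limit is $1/2$. Convergence would imply that the oscillation between even and odd lengths observed in~\cite{BFLRS17} is of lower order.

\end{document}
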